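# Extremes of multidimensional Gaussian processes are one-dimensional up to a polynomial factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki, Kosiński, Mandjes and Rolski proved that log P(u) ∼ −M(u), where P(u) is the probability that an n-dimensional Gaussian process with drift enters a remote orthant and M(u) is an explicit rate. We prove, under weaker hypotheses, that P(u) equals the tail probability of the supremum of a scalar Gaussian process up to a factor $M(u)^{n-1}$. For bounded processes the factor is $O(u^{n-1})$. Both exponents are optimal. For bounded, uniformly nondegenerate processes we also give an explicit formula for log P(u) with error O(log u).

## 1. The problem and earlier results

Let $X(t)=(X_1(t),\dots,X_n(t))$ be a centered Gaussian process on an arbitrary set $T$, and let $\Sigma_t$ be the covariance matrix of $X(t)$. Let $d:T\to\mathbb R^n$ and $q\in(0,\infty)^n$. With vector inequalities read coordinatewise, put
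$$b(t)=uq+d(t),\qquad P(u)=\mathbb P(\exists t\in T: X(t)>b(t)).$$
Probabilities of unions over $T$, and expectations of suprema over $T$, are defined as suprema of the same quantities over finite subsets of $T$. This is the usual meaning for countable $T$ and for separable processes. We write $\varphi,\Phi$ for the standard normal density and distribution function, and $\Psi=1-\Phi$.

Consider the condition
$$\sup_{t\in T}\,(X_i(t)-\varepsilon d_i(t))<\infty\quad\text{a.s., for } i=1,\dots,n. \tag{H$_\varepsilon$}$$
It implies that, for large $u$, $b(t)>0$ for all $t$ (Section 5). A point $t$ at which $\langle w,X(t)\rangle=0$ a.s. for some nonzero $w\ge0$ then contributes nothing to $P(u)$. We discard such points and assume that some point remains. Define
$$r_t=\max_{w\ge0,\ w\neq0}\frac{\langle w,b(t)\rangle}{\langle w,\Sigma_tw\rangle^{1/2}},\qquad r=\inf_t r_t,\qquad M(u)=\frac{r^2}2 . \tag{1}$$
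For invertible $\Sigma_t$ one has $r_t^2=\min_{v\ge b(t)}\langle v,\Sigma_t^{-1}v\rangle$ by [1, Lemma 1], so $M(u)$ is the rate used in [1].

**Known theorem** ([1, Theorem 1], extending [2, 3]). *Suppose that every $\Sigma_t$ is invertible, that the partial correlations of the coordinates are bounded away from $-1$ (condition A1), and that (H$_\varepsilon$) holds for every $\varepsilon\in(0,1]$ (condition A2). Then $\log P(u)\sim-M(u)$.*

Its proof bounds $P(u)$ by a scalar probability
$$Q_w(u)=\mathbb P\big(\exists t\in T:\langle w(t),X(t)-b(t)\rangle>0\big),$$
where the weights $w(t)\in[0,\infty)^n\setminus\{0\}$ are deterministic. It takes the maximizers in (1) as weights. We call the resulting probability $Q^*(u)$. The proof shows that this bound loses at most a factor $e^{o(M(u))}$.

Later work gives first-order logarithmic asymptotics for non-Gaussian sequences [4]. It also gives exact asymptotics on Euclidean domains when the covariance has a prescribed local power-law expansion [5–8]. Where those exact results apply, they are more precise than ours. Without local assumptions there is a Borell–TIS type upper bound [1, 6].

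For $n=1$, finer results for general bounded processes are due to Talagrand [9] and to Lifshits [10], who expressed the tail through the Laplace transform of the supremum. For $n\ge2$, I know of no earlier result that determines $P(u)$ within a polynomial factor in the generality of [1], or even for general bounded processes.

## 2. New results

We choose the weights jointly over all $t$, instead of point by point. Put
$$Q(u)=\inf_w Q_w(u).$$

**Theorem 1.** *Assume only that (H$_\varepsilon$) holds for one $\varepsilon\in(0,1)$. Then $M(u)\to\infty$, and for all large $u$,*
$$\Psi\big((1+\varepsilon)r\big)\le P(u)\le\Psi\big((1-\varepsilon)r\big), \tag{2}$$
$$\boxed{\,M(u)^{-(n-1)}\,Q(u)\le P(u)\le Q(u).\,} \tag{3}$$
*If $X$ is a.s. bounded and $d$ is bounded below, then for some $c>0$ and all large $u$,*
$$c\,u^{-(n-1)}Q(u)\le P(u)\le Q(u). \tag{4}$$

Inequality (2) is elementary. Letting $\varepsilon\downarrow0$ in it proves the theorem of [1] without A1 and without invertibility.

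The main result is (3). It lowers the error of the scalar reduction, on the logarithmic scale, from $o(M)$ to $(n-1)\log M$. The exponents in (3) and (4) are optimal. Both inequalities can fail if $Q$ is replaced by $Q^*$, even under all the hypotheses of [1] (Section 8).

Theorem 1 follows from a non-asymptotic statement. Fix $u$ with $b(t)>0$ for all $t$, and put
$$\xi_i(t)=X_i(t)/b_i(t),\qquad \sigma^2=\sup_{t,i}\operatorname{Var}\xi_i(t).$$

**Theorem 2.** *Let $0<\varepsilon<1$ and $\eta=1-\varepsilon$. Suppose that*
$$r\ge1,\qquad\sigma<\infty,\qquad \mathbb P\Big(\sup_{t,i}\xi_i(t)>\varepsilon\Big)\le\frac12. \tag{5}$$
*Then (2) holds, the infimum defining $Q$ is attained, and*
$$P\le Q\le\frac{8e^{15}}{\eta^3}\Big(\frac{8\sqrt n\,\sigma r^2}{\eta}\Big)^{n-1}P. \tag{6}$$

The next theorem shows when the explicit weights of [1] suffice. With $w(t)$ a maximizer in (1), put
$$Y_t^*=\frac{\langle w(t),X(t)\rangle}{\langle w(t),b(t)\rangle},\qquad T_*=\{t:r_t\le2r\},$$
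$$W=\mathbb E\exp\Big(\sup_{t\in T_*}r_t^2(Y^*_t-1)\Big),\qquad m=\mathbb E\sup_{t\in T_*}\langle X(t),\Sigma_t^{-1}X(t)\rangle^{1/2}.$$

**Theorem 3.** *Suppose that (5) holds with $\varepsilon=1/2$ and that $\Sigma_t$ is invertible on $T_*$. Then, with a universal constant $C$,*
$$e^{-Cn^2m^2}(\sigma r^2)^{-n}\,W\le P\le Q^*\le 2W/r .$$

**Corollary 4.** *Let $X$ be a.s. bounded and $d$ bounded below. Suppose that the eigenvalues of the correlation matrices of $X(t)$ are bounded away from $0$. Then there are $c,C>0$ such that, for large $u$,*
$$c\,u^{-n}W(u)\le P(u)\le Q^*(u)\le C\,u^{-1}W(u). \tag{7}$$

Section 7 derives second-order asymptotics from (7).

## 3. Notation and tools

Let $\Delta$ be the probability simplex in $\mathbb R^n$. For $p=(p_t)\in\Delta^T$ put
$$Y^p_t=\langle p_t,\xi(t)\rangle,\qquad S_p=\sup_tY_t^p,\qquad F=\sup_t\min_i\xi_i(t).$$
The substitution $p_i=w_ib_i/\langle w,b\rangle$ gives
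$$P=\mathbb P(F>1),\qquad Q=\inf_p\mathbb P(S_p>1),\qquad r_t^{-2}=\min_{p_t\in\Delta}\operatorname{Var}Y^p_t=\operatorname{Var}Y_t^*.$$
Write $p^*$ for the variance-minimizing weights. Note that $\sigma r\ge1$ and $F\le S_p\le\sup_{t,i}\xi_i(t)$. In particular $P\le Q\le Q^*$.

When $T$ is finite we write $\xi_i(t)=\langle a_{t,i},g\rangle$, where $g$ has the standard Gaussian law $\gamma$ on some $\mathbb R^\ell$. Then $Y_t^*=\langle y_t,g\rangle$, where $y_t$ is the point of least norm in the convex hull of $a_{t,1},\dots,a_{t,n}$. Thus $\langle a_{t,i},y_t\rangle\ge|y_t|^2$, and $h_t=r_t^2y_t$ satisfies
$$|h_t|=r_t,\qquad\langle a_{t,i},h_t\rangle\ge1\quad(i=1,\dots,n). \tag{8}$$

We use the following published results.

- **(E)** (Ehrhard [11].) If $G:\mathbb R^\ell\to\mathbb R$ is convex, then $x\mapsto\Phi^{-1}(\gamma(G\le x))$ is concave.
- **(L)** (Prékopa [12]; Brascamp–Lieb [13].) Condition $g$ on a convex set of positive measure. Its image under any surjective linear map has a log-concave density, and the conditional variance of $\langle a,g\rangle$ is at most $|a|^2$.
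- **(F)** (Fradelizi [14].) A log-concave probability density $f$ on $\mathbb R^k$ with mean zero satisfies $f(0)\ge e^{-k}\sup f$.
- **(T)** (Talagrand [15]; see also [16].) There is a universal $K\ge1$ with the following property. If $\mathbb Ee^{\langle v,\zeta\rangle}\le e^{|v|^2/2}$ for all $v\in\mathbb R^\ell$, then $\mathbb E\sup_{v\in U}\langle v,\zeta\rangle\le K\,\mathbb E\sup_{v\in U}\langle v,g\rangle$ for every bounded $U$.
- **(S)** (Sudakov; see [17, Theorem 3.18].) If $\mathbb E\sup_{v\in U}\langle v,g\rangle\le m$, then $U$ has a partition into at most $e^{Cm^2/\rho^2}$ sets of diameter at most $\rho$, with $C$ universal.

We also use the standard bounds $z\Psi(z)\le\varphi(z)\le(1+z)\Psi(z)$ for $z\ge0$.

**Lemma 5.** *Let $S$ be the maximum of finitely many centered jointly Gaussian variables with positive variances, the largest being $s^2$. Put $z(x)=\Phi^{-1}(\mathbb P(S\le x))$. For $0<x<y$,*
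$$z(x)\le \frac xs,\qquad z(y)-z(x)\ge\frac{y-x}{s}\ge\frac{y-x}{y}\,z(y). \tag{9}$$
*If $0<\varepsilon<1$, $z(\varepsilon)\ge0$ and $\eta=1-\varepsilon$, then for $y>1$,*
$$z(1)\ge\frac\eta s,\qquad z(y)-z(1)\le\frac{y-1}{\eta}\,z(1). \tag{10}$$

*Proof.* If there are $k$ variables, then $\Psi(x/s)\le\mathbb P(S>x)\le k\Psi(x/s)$. Hence $z(x)\le x/s$, and $z(x)/x\to1/s$ as $x\to\infty$. By (E), $z$ is concave, so every chord has slope at least $1/s$. This gives (9) and the first part of (10). The slope on $[1,y]$ is at most the slope on $[\varepsilon,1]$, which is at most $z(1)/\eta$. ∎

**Lemma 6.** *Let $Z$ have mean zero and a log-concave density $f$ on a $k$-dimensional Euclidean space. For every Borel set $B$ and $0<s\le1$,*
$$\mathbb P(Z\in sB)\ge(s/e)^k\,\mathbb P(Z\in B).$$

*Proof.* By log-concavity and (F), $f(sz)\ge f(0)^{1-s}f(z)^s\ge e^{-k}f(z)$. Insert this in $\mathbb P(Z\in sB)=s^k\int_Bf(sz)\,dz$. ∎

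## 4. The balancing lemma

This is the central step. We minimize a smoothed tail probability over all weights. Optimality forces each coordinate $\xi_i(t)$ to be, on average, at least $Y_t^p$ on the event that $t$ is the maximizer and the maximum lies in a given window. This event is convex, so log-concavity turns the bound on averages into a bound on probabilities.

**Lemma 7.** *Let $T$ be finite, and let $(\xi_i(t))$ be centered and jointly Gaussian with variances at most $\sigma^2$. Let $x\in\mathbb R$ and $0<\delta\le\sigma$. There is $p\in\Delta^T$ such that*
$$\mathbb P(S_p\ge x+\delta)\le\mathbb P(S_{p'}>x)\quad\text{for all }p'\in\Delta^T, \tag{11}$$
$$\mathbb P(F\ge x-\delta)\ge\frac12\Big(\frac{\delta}{8\sqrt n\,\sigma}\Big)^{n-1}\,\mathbb P(x<S_p<x+\delta). \tag{12}$$

*Proof.* The case $n=1$ is trivial, so let $n\ge2$. Put $\psi(y)=\min\{1,(y-x)^+/\delta\}$. The function $p\mapsto\mathbb E\psi(S_p)$ is continuous on the compact set $\Delta^T$. Every minimizer satisfies (11), because $1_{[x+\delta,\infty)}\le\psi\le1_{(x,\infty)}$. We find a minimizer that also satisfies (12).

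In Steps 1 and 2, assume that the whole vector $(\xi_i(t))_{i,t}$ has a density. Let $p$ be any minimizer, and write $Y_t=Y_t^p$.

*Step 1: the optimality condition.* Define
$$\Omega_t=\{x<Y_t<x+\delta,\ \ Y_t>Y_{t'}\text{ for all }t'\ne t\}.$$
These events are disjoint, and they are convex subsets of $\mathbb R^\ell$. Almost surely the $Y_t$ are distinct and differ from $x$ and $x+\delta$. So the union of the $\Omega_t$ is $\{x<S_p<x+\delta\}$ up to a null set.

Fix $t$ and $i$, and put $R_i=\xi_i(t)-Y_t$. Replace $p_t$ by $(1-\theta)p_t+\theta e_i$, where $e_i$ is the $i$th vertex of $\Delta$, and keep the other weights. This changes $Y_t$ to $Y_t+\theta R_i$.

The right derivative of $\psi(S_p)$ at $\theta=0$ is almost surely $\delta^{-1}R_i1_{\Omega_t}$. The difference quotients are bounded in absolute value by $|R_i|/\delta$. Dominated convergence and minimality give
$$\mathbb E[R_i1_{\Omega_t}]\ge0\qquad(i=1,\dots,n). \tag{13}$$

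*Step 2: a fixed fraction of each $\Omega_t$ is good.* Suppose $\mathbb P(\Omega_t)>0$. The linear map $g\mapsto R=(R_1,\dots,R_n)$ is onto the hyperplane $H=p_t^\perp$. Put $Z=R-\mathbb E[R\mid\Omega_t]$. By (13), $R\ge Z$ coordinatewise.

By (L), conditionally on $\Omega_t$, the vector $Z$ has a centered log-concave density on $H$, and
$$\operatorname{Var}(Z_i\mid\Omega_t)\le\operatorname{Var}R_i\le4\sigma^2.$$
Let $B=\{z\in H:\min_iz_i\ge-\sqrt{8n}\,\sigma\}$. Chebyshev's inequality and a union bound give $\mathbb P(Z\in B\mid\Omega_t)\ge1/2$.

Apply Lemma 6 with $k=n-1$ and $s=\delta/(\sqrt{8n}\,\sigma)$. Since $e\sqrt8<8$,
$$\mathbb P\big(\min_iZ_i\ge-\delta\ \big|\ \Omega_t\big)\ge\frac12\Big(\frac\delta{8\sqrt n\,\sigma}\Big)^{n-1}.$$
On $\Omega_t\cap\{\min_iZ_i\ge-\delta\}$ we have $\xi_i(t)=Y_t+R_i>x-\delta$ for every $i$. Summing over $t$ proves (12).

*Step 3: removing the density assumption.* Add independent $N(0,j^{-2})$ variables to all the $\xi_i(t)$. Let $p^{(j)}$ be a minimizer for the perturbed family. It satisfies (12) with $\sigma^2+j^{-2}$ in place of $\sigma^2$.

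Pass to a subsequence along which $p^{(j)}\to p$. The perturbed versions of $F$, $S_{p^{(j)}}$ and each $S_{p'}$ converge in law to $F$, $S_p$ and $S_{p'}$. Since $\psi$ is bounded and continuous, $p$ is a minimizer for the original family. The left side of (12) involves a closed set and the right side an open set. So (12) passes to the limit by the portmanteau theorem. ∎

## 5. Proofs of Theorems 2 and 1

**Proof of (2) under (5).** For every $p$ we have $\mathbb P(S_p>\varepsilon)\le1/2$. Applying (10) to $Y^*$ on finite subsets of $T$ gives
$$P\le Q^*\le\Psi(\eta r). \tag{14}$$

For the lower bound, fix $t$ and let $B=\{y:\langle a_{t,i},y\rangle\ge-\varepsilon\text{ for all }i\}$. By (5) and symmetry, $\gamma(B)\ge1/2$. For every $v\neq0$,
$$\gamma(B+v)=\int_Be^{-\langle v,y\rangle-|v|^2/2}\,\gamma(dy)\ge\Psi(|v|),$$
because among sets of measure at least $1/2$ the half-space $\{\langle v,y\rangle\ge0\}$ minimizes the integral.

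If $\lambda>1+\varepsilon$, then by (8) all the forms $\langle a_{t,i},\cdot\rangle$ exceed $1$ on $B+\lambda h_t$. Hence $P\ge\Psi(\lambda r_t)$. Let $\lambda\downarrow1+\varepsilon$ and optimize over $t$.

**Proof of (6) for finite $T$.** Put $\delta=\eta/r^2$. Since $r\ge1$ and $\sigma r\ge1$, we have $\delta\le\min(1,\sigma)$. Take $p$ from Lemma 7 with $x=1+2\delta$. Let $z(\cdot)$ be the function of Lemma 5 for $S_p$, and put
$$z_0=z(1),\qquad z_1=z(1+2\delta),\qquad z_2=z(1+3\delta).$$
The largest variance of $Y^p$ is at least $r^{-2}$. So (9) and (10) give
$$0\le z_0\le r,\qquad z_2\le4r,\qquad z_2-z_0\le\frac3r,\qquad z_2-z_1\ge\frac{\delta z_2}4 .$$
By (11) with $p'=p^*$, and by (14), $\Psi(z_2)\le Q^*\le\Psi(\eta r)$. Thus $z_2\ge\eta r$. As $S_p$ has no atoms,
$$\mathbb P(x<S_p<x+\delta)=\int_{z_1}^{z_2}\varphi\ \ge\ \frac{\delta z_2}4\varphi(z_2)\ \ge\ \frac{\delta z_2^2}{4}\Psi(z_2)\ \ge\ \frac{\eta^3}4\Psi(z_2).$$
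On $[z_0,z_2]$ we have $-(\log\Psi)'\le1+4r\le5r$. Therefore
$$\Psi(z_2)\ge e^{-15}\Psi(z_0)=e^{-15}\,\mathbb P(S_p>1)\ge e^{-15}Q.$$
Finally $x-\delta>1$, so (12) yields
$$P\ge\frac12\Big(\frac{\eta}{8\sqrt n\,\sigma r^2}\Big)^{n-1}\frac{\eta^3}4e^{-15}Q .$$

**Proof of (6) for arbitrary $T$.** For finite $T'\subset T$, let $P_{T'},Q_{T'},r_{T'}$ be the quantities for the restricted process. Put $\bar Q=\sup_{T'}Q_{T'}$, so that $\bar Q\le Q$. The sets
$$\Big\{p\in\Delta^T:\ \mathbb P\big(\max_{t\in T'}Y_t^p>1\big)\le\bar Q\Big\}$$
are closed and nonempty, because the probability is lower semicontinuous in $p$ and $\Delta^T$ is compact. They decrease as $T'$ grows, so they have a common point. Hence $Q=\bar Q$, and the infimum is attained.

As $T'$ grows, $P_{T'}\uparrow P$, $Q_{T'}\uparrow Q$ and $r_{T'}\downarrow r$. The finite case, applied with the same variance bound $\sigma^2$, gives (6) in the limit. Theorem 2 is proved. ∎

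**Proof of Theorem 1.** Let $0<\alpha<1/2$. By (H$_\varepsilon$) there is $a$ such that
$$\mathbb P\big(\exists t,i:X_i(t)>a+\varepsilon d_i(t)\big)\le\alpha.$$
Considering a single pair $(t,i)$ shows that $a+\varepsilon d_i(t)\ge0$. If $\varepsilon u\min_iq_i>a$, then
$$\varepsilon b_i(t)>a+\varepsilon d_i(t)\ge0.$$
For such $u$ we get $b>0$ and $\mathbb P(\sup_{t,i}\xi_i(t)>\varepsilon)\le\alpha$. In particular $\sigma\le\varepsilon/\Psi^{-1}(\alpha)$.

Since $\alpha$ is arbitrary, $\sigma\to0$ and $r\ge1/\sigma\to\infty$. So Theorem 2 applies for large $u$, and (2) holds.

For $n=1$ we have $P=Q$. For $n\ge2$, the factor in (6) is $O((\sigma M)^{n-1})=o(M^{n-1})$. This proves (3).

Fixing one $t$ shows that $r=O(u)$. If $X$ is bounded and $d$ is bounded below, then $\sigma=O(1/u)$. Thus $\sigma r^2=O(u)$, and (4) follows. ∎

## 6. Proof of Theorem 3

### Upper bound

Take a finite $T'\subset T_*$, and let $G=\max_{t\in T'}r_t^2(Y_t^*-1)$. The function $\chi(y)=\Phi^{-1}(\mathbb P(G\le y))$ is concave by (E). It is finite near $0$ and tends to $\infty$ as $y\to\infty$. Hence $\chi(y)\le z+\kappa y$ for some $\kappa>0$, where $z=\chi(0)$. By (10), $z\ge r/2$.

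So $G$ stochastically dominates $(N-z)/\kappa$, where $N$ is standard normal. It follows that
$$W\ge\mathbb Ee^G\ge\exp\Big(\frac1{2\kappa^2}-\frac z\kappa\Big)\ge e^{-z^2/2}.$$
Thus $\mathbb P(\max_{T'}Y_t^*>1)=\Psi(z)\le\varphi(z)/z\le W/r$.

Outside $T_*$ the standard deviation of $Y_t^*$ is below $1/(2r)$. By (10), those points contribute at most $\Psi(r)\le e^{-r^2/2}/r$ to $Q^*$. Considering single points of $T_*$ gives $W\ge e^{-r^2/2}$. Hence $Q^*\le2W/r$.

### Lower bound

We may assume $m<\infty$. Note that $m\ge\mathbb E|N|>1/2$. It suffices to prove the bound with the supremum in $W$ restricted to a finite set $T'\subset T_*$, keeping $r,\sigma,m$ unchanged. From now on $t$ ranges over $T'$.

Let $E_t=\operatorname{span}(a_{t,1},\dots,a_{t,n})$. This space has dimension $n$ and contains $h_t$. Let $\Pi_t$ be the orthogonal projection onto it, and let $U$ be the union of the unit spheres of the $E_t$. Since $|\Pi_tg|^2=\langle X(t),\Sigma_t^{-1}X(t)\rangle$,
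$$\mathbb E\sup_{v\in U}\langle v,g\rangle=\mathbb E\max_t|\Pi_tg|\le m.$$
Put $A=\{x\in\mathbb R^\ell:\exists t\ \forall i\ \langle a_{t,i},x\rangle>1\}$, so that $\gamma(A)\le P$.

*Step 1: a tilted measure.* Define
$$V(x)=\min_t\tfrac12\big(|x-h_t|^2+r_t^2\big)=\tfrac12|x|^2-\max_t\big(\langle h_t,x\rangle-r_t^2\big).$$
Then $\mu(dx)=W^{-1}(2\pi)^{-\ell/2}e^{-V(x)}dx$ is a probability measure. It is a weighted form of Shtarkov's normalized maximum likelihood law; see [18].

Let $\tau(x)$ be the first minimizing index in some fixed order, and put $\zeta(x)=x-h_{\tau(x)}$. Using the index $\tau(x)$ in $V(x-v)$ gives
$$V(x-v)\le V(x)-\langle v,\zeta(x)\rangle+|v|^2/2.$$
Since $\int e^{-V(x-v)}dx=\int e^{-V(x)}dx$, we obtain $\mathbb E_\mu e^{\langle v,\zeta\rangle}\le e^{|v|^2/2}$. (For smooth potentials this is the known subgaussianity of the score; see [19, Lemma 4].)

Put $L=2Km\ge1$. By (T) and Markov's inequality, the set
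$$\Gamma=\{x:\max_t|\Pi_t\zeta(x)|\le L\}$$
has $\mu(\Gamma)\ge1/2$.

*Step 2: grouping the subspaces.* By (S), partition $U$ into at most $e^{Cnm^2}$ cells of diameter at most $1/(2\sqrt n)$. Choose an ordered orthonormal basis of each $E_t$. Put two indices in the same class if, for each $j$, their $j$th basis vectors lie in the same cell. The number of classes is $J\le e^{Cn^2m^2}$.

If $s,t$ are in the same class and $v\in E_s$, expanding $v$ in the basis of $E_s$ gives $\operatorname{dist}(v,E_t)\le|v|/2$. Hence $\Pi_t:E_s\to E_t$ is a bijection whose inverse has norm at most $2$.

Fix a representative $s$ of each class. Let $\Gamma_s$ be the set of $x\in\Gamma$ for which $\tau(x)$ lies in the class of $s$.

*Step 3: shifting into $A$.* Let $x\in\Gamma_s$, and write $t=\tau(x)$ and $\zeta=\zeta(x)$. Choose $v_0\in E_s$ with
$$\Pi_tv_0=-\Pi_t\zeta+r^{-2}h_t.$$
Then $|v_0|\le2(L+2)\le6L$. Put $\rho=1/(\sigma r^2)\le1$, and take any $v\in E_s$ with $|v-v_0|<\rho$. Then $|v|\le7L$ and
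$$\Pi_t(x+v)=(1+r^{-2})h_t+\Pi_t(v-v_0).$$
By (8), $\langle a_{t,i},x+v\rangle>1+r^{-2}-\sigma\rho=1$ for all $i$. So $x+v\in A$.

The same identity gives $\langle h_t,\zeta+v\rangle\le r_t^2/r^2+r_t\rho\le6$. Also $\langle\zeta,v\rangle\le L|v|$, because $v\in E_s$ and $x\in\Gamma$. Therefore
$$\tfrac12|x+v|^2=V(x)+\langle\zeta,v\rangle+\tfrac12|v|^2+\langle h_t,\zeta+v\rangle\le V(x)+38L^2.$$

Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$. We have shown that, for every $x\in\Gamma_s$,
$$\int_{v\in E_s,\ |v|\le7L}1_A(x+v)\,e^{-|x+v|^2/2}\,dv\ \ge\ \omega_n\rho^ne^{-38L^2}e^{-V(x)}.$$
Integrate over $x\in\Gamma_s$, and on the left enlarge the domain to $\mathbb R^\ell$. Fubini's theorem gives
$$(7L)^n\gamma(A)\ge\rho^ne^{-38L^2}\,W\mu(\Gamma_s).$$
Summing over the $J$ classes,
$$P\ge\frac{\rho^n\,W}{2J(7L)^ne^{38L^2}}.$$
Since $L=2Km$ and $m>1/2$, the denominator is at most $e^{C'n^2m^2}$ with $C'$ universal. ∎

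## 7. Second-order asymptotics

**Proof of Corollary 4.** Condition (H$_{1/2}$) holds. The proof of Theorem 1 gives (5) for large $u$, together with $r\asymp u$ and $\sigma\asymp1/u$.

Let $\lambda>0$ be a lower bound for the eigenvalues of the correlation matrices. On $T_*$ we have $\operatorname{Var}\xi_i(t)\ge r_t^{-2}\ge(2r)^{-2}$. So
$$m\le2r\sqrt{n/\lambda}\ \mathbb E\sup_{t,i}|\xi_i(t)|=O(1),$$
because an a.s. bounded Gaussian process has an integrable supremum. Theorem 3 now gives (7). ∎

For the rest of this section, assume the hypotheses of Corollary 4 and let $d=0$. Then $Y_t=uY^*_t$ and $I=r^2/u^2$ do not depend on $u$, and (7) gives
$$c\,u^{-(n-1)}\,\mathbb P(\sup_tY_t>u)\le P(u)\le\mathbb P(\sup_tY_t>u). \tag{15}$$

**A Slepian inequality up to a polynomial factor.** The lack of a vector-valued Slepian lemma is noted as an obstacle in [6]. Let $\tilde X$ be a second such process on $T$. Suppose that $Y$ and $\tilde Y$ have equal variances and that $\mathbb EY_sY_t\ge\mathbb E\tilde Y_s\tilde Y_t$ for all $s,t$. The scalar Slepian lemma gives $\mathbb P(\sup Y>u)\le\mathbb P(\sup\tilde Y>u)$. By (15), for large $u$,
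$$P(u)\le Cu^{n-1}\tilde P(u).$$

**Existence of the linear term.** Apply (9) on finite subsets and pass to the limit. The function $\Phi^{-1}(\mathbb P(\sup Y\le u))-u\sqrt I$ is then nondecreasing and nonpositive. It is finite for large $u$, so it converges. By (15) there is $a\ge0$ with
$$\log P(u)=-\tfrac12Iu^2+au+o(u).$$
This is a vector-valued counterpart of the scalar refinement in [9].

**An explicit formula.** Suppose that $\Sigma_t\equiv\Sigma$. Let $v^*$ minimize $\langle v,\Sigma^{-1}v\rangle$ over $v\ge q$, and put $w=\Sigma^{-1}v^*$. By [1, Lemma 1], $r_t^2Y_t^*=u\langle w,X(t)\rangle$. So (7) gives
$$\log P(u)=-Iu^2+\log\mathbb E\exp\Big(u\sup_t\langle w,X(t)\rangle\Big)+O(\log u). \tag{16}$$
Thus, up to $O(\log u)$, the correction to the rate $-Iu^2/2$ of [1] is the logarithm of the Wills functional of the scalar process $u\langle w,X\rangle$. Mourtada [18] characterizes that quantity in metric terms, up to universal constant factors.

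For example, let $T=\{-1,1\}^{\mathbb N}$ and $X(t)=\sum_kt_kG_k$. Here the $G_k$ are independent centered Gaussian vectors with $\sum_k\mathbb E|G_k|<\infty$ and with $\sum_k\operatorname{Cov}G_k$ invertible. Put $s_k^2=\operatorname{Var}\langle w,G_k\rangle$, so that $\sum_ks_k^2=I$. The supremum in (16) is $\sum_k|\langle w,G_k\rangle|$. Hence
$$\log P(u)=-\tfrac12Iu^2+\sum_k\log\big(2\Phi(us_k)\big)+O(\log u).$$
If $s_k=k^{-\alpha}$ with $\alpha>1$, the summands decrease and lie in $[0,\log2]$. Comparing the sum with an integral gives
$$\log P(u)=-\tfrac12Iu^2+u^{1/\alpha}\int_0^\infty\log\big(2\Phi(x^{-\alpha})\big)\,dx+O(\log u).$$

## 8. Sharpness

In these examples $q=\mathbf 1=(1,\dots,1)$ and $n\ge2$. The variables $N,N_3,N_4,\dots$ are independent standard normal, and $g$ is an independent standard Gaussian vector. In Examples A and B, $g\in\mathbb R^n$, $\bar g$ is the average of its coordinates, and $Z=g-\bar g\mathbf 1$.

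**A. Both sides of (4) and (7) are attained.** Let $d=0$ and $X(t)=g+Nt$, where $T$ is a subset of the ball $\{t:\sum_it_i=0,\ |t|\le1\}$. Then $Y_t^*=\bar g/u$ for all $t$. So $Q=Q^*=\Psi(u\sqrt n)$ and $W=e^{-nu^2/2}$, whatever $T$ is.

If $T=\{0\}$, then $P=\Psi(u)^n\asymp u^{-(n-1)}Q$. If $T$ is the whole ball, then $P\ge\mathbb P(|Z|<|N|)\,Q$. In particular, no functional of $Y^*$ can determine $P$ more precisely than within a factor of order $u^{n-1}$.

**B. The exponent in (3) is optimal.** Let $T=\{1,2,\dots\}$, $D_j=3^{j^2}$, and
$$d(j)=D_j\mathbf 1,\qquad X(j)=D_j\big(3^{-j}N\mathbf 1+j^{-1}Z\big).$$
Since $X(j)/D_j\to0$, condition (H$_\varepsilon$) holds for every $\varepsilon>0$. Here $r_j=3^j(1+u/D_j)$ and $Y_j^*=N/r_j$.

Take $u=D_k$. Then $r=r_k=2\cdot3^k$, and $r_j\ge3r/2$ for $j\ne k$. So the points $j\neq k$ together contribute at most $\Psi(3r/2)$ to $P$.

The event at $k$ is $\{N>r+\frac r{2k}\max_i(-Z_i)\}$. We have $\max_i(-Z_i)\ge c_n|Z|$, and $\Psi(r+y)\le e^{-ry}\Psi(r)$ for $y\ge0$. Since $Z$ has a bounded density in dimension $n-1$,
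$$P\le\Psi(3r/2)+C_n(k/r^2)^{n-1}\Psi(r).$$
Always $Q\ge\Psi(r)$. Hence $P/Q=O\big((M^{-1}\log M)^{n-1}\big)$ along $u=D_k$.

**C. The weights of [1] can lose an exponential factor.** Let $n=2$, $d=0$ and $T=\{3,4,\dots\}$. Define $\theta_j\in(0,\pi/4)$ by $\sin^2\theta_j=1/(2\log j)$, and put
$$Y_j=N\cos\theta_j+N_j\sin\theta_j,\qquad X_1(j)=N/\cos\theta_j,\qquad X_2(j)=2Y_j-X_1(j).$$
The two coordinates are $Y_j\pm R_j$, where $R_j$ is independent of $Y_j$ and has variance $\tan^2\theta_j\in(0,1)$. So $\Sigma_j$ is invertible, the coordinates are positively correlated, and $Y^*_j=Y_j/u$.

Almost surely $\limsup_j(\pm N_j)/\sqrt{2\log j}=1$. Hence $X$ is bounded, and all the hypotheses of [1] hold. Also $\sup_jY_j\ge N+1$, so $Q^*\ge\Psi(u-1)$.

Each $j\le e^{u/2}$ contributes at most $\Psi(u)$ to $P$. For $j>e^{u/2}$, the event $X_1(j)>u$ forces $N>\sqrt{u^2-u}$. Hence $P\le e^{-u^2/2+u/2}$ for $u>1$, and for large $u$,
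$$Q^*(u)/P(u)\ge c\,u^{-1}e^{u/2}.$$
In contrast, $Q(u)/P(u)=O(u)$ by (4). So the joint optimization in Theorem 1 is necessary, and the eigenvalue assumption in Corollary 4 cannot be dropped.

**D. The order $m^2$ in Theorem 3 is optimal.** Let $n=2$, $d=0$ and $g\in\mathbb R^k$ with $k$ large. Put $a=\mathbb E|g|$, $u=10a$ and $\theta=\arcsin(1/20)$. For unit vectors $t\in\mathbb R^k$, let $X(t)=(Y_t+R_t,\,Y_t-R_t)$, where
$$Y_t=N\cos\theta+\langle g,t\rangle\sin\theta,\qquad R_t=-N\sin\theta+\langle g,t\rangle\cos\theta .$$
Then $Y_t^*=Y_t/u$, $r=u$, $a\le m\le a+1$ and $\sigma r^2=O(m)$. Markov's inequality gives (5) with $\varepsilon=1/2$.

Since $N\ge(Y_t-|R_t|)\cos\theta$, we have $P\le\Psi(u\cos\theta)\le e^{-u^2/2+a^2/8}$. Jensen's inequality gives
$$W=e^{-u^2}\,\mathbb Ee^{uN\cos\theta+a|g|/2}\ge e^{-u^2/2+3a^2/8}.$$
Thus $W/P\ge e^{(m-1)^2/4}$.
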